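\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\tr}{tr}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Oi}{\mathcal O_\infty}
\newcommand{\seq}{{(\infty)}}
\newcommand{\e}{\epsilon}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Dimension of maps under $\Oi$- and $\Z$-stability]{Nuclear dimension and decomposition rank of maps under $\Oi$- and $\Z$-stability}
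\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the $\Oi$-stable $^*$-homomorphisms with separable domain that have finite decomposition rank, solving a problem of Bosa, Gabe, Sims and White. For maps into an arbitrary $\Z$-stable $C^*$-algebra, we characterise nuclear dimension at most $1$ and decomposition rank at most $1$ in terms of quasitraces. We also show that a nuclear map from a separable exact $C^*$-algebra into a $\Z$-stable one can have infinite nuclear dimension, or arbitrarily large finite decomposition rank.
\end{abstract}
\maketitle

\section*{Introduction}

Nuclear dimension \cite{WZ} and decomposition rank \cite{KW} count the order zero maps needed to approximate a $C^*$-algebra through finite dimensional algebras. Tensorial absorption tends to force this count down. Bosa, Gabe, Sims and White proved that separable nuclear $\Oi$-stable $C^*$-algebras have nuclear dimension one \cite[Theorem~A]{BGSW}. For the Jiang--Su algebra $\Z$, the same upper bound was obtained for simple unital algebras in \cite{CETWW}, following \cite{SWW,BBSTWW}. It was recently extended to all separable nuclear $\Z$-stable algebras in \cite{OA1}.

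Both invariants are also defined for $^*$-homomorphisms \cite{TW}, and the central result of \cite{BGSW}, its Theorem~C, concerns maps. It says that a nuclear $\Oi$-stable $^*$-homomorphism $\theta\colon A\to B$ with $A$ separable and exact has $\dimnuc\theta\le1$, and that $\dr\theta\le1$ when all quotients of $A$ are quasidiagonal. Its authors ask for a characterisation of finite decomposition rank \cite[Problem~6.7]{BGSW}, and they propose a parallel theory for $\Z$. This paper addresses both.

Say that $\theta$ is \emph{nuclear on its range} if the inclusion $\theta(A)\subseteq B$ is nuclear. For exact $A$ this is just nuclearity of $\theta$. Our first theorem solves the problem above, and needs no exactness hypothesis.

\begin{main}\label{A}
Let $A$ be separable and let $\theta\colon A\to B$ be an $\Oi$-stable $^*$-homomorphism. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dr\theta<\infty$;
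\item $\dr\theta\le1$;
\item $\theta$ is nuclear on its range, and $\pi(\theta(A))$ is a quasidiagonal $C^*$-algebra for every irreducible representation $\pi$ of $B$.
\end{enumerate}
Moreover, $\dimnuc\theta\le1$ if $\theta$ is nuclear on its range, and $\dimnuc\theta=\infty$ otherwise.
\end{main}

So only the quotients of $A$ that come from $B$ matter. For instance, every embedding of a separable quasidiagonal $C^*$-algebra into a Kirchberg algebra has decomposition rank at most $1$.

When $\Oi$ is replaced by $\Z$, the role of ideals passes to lower semicontinuous $2$-quasitraces with values in $[0,\infty]$. We call a trace \emph{hyperfinite} if its GNS von Neumann algebra is injective. We call it \emph{faithfully quasidiagonal} if it is modelled by approximately multiplicative finite dimensional maps that asymptotically vanish on its kernel; see Definition~\ref{def}.

\begin{main}\label{B}
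Let $\theta\colon A\to B$ be a $^*$-homomorphism with $A$ separable and $B\cong B\otimes\Z$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dimnuc\theta<\infty$;
\item $\dimnuc\theta\le1$;
\item $\theta$ is nuclear on its range, and every quasitrace on $B$ restricts to a hyperfinite trace on $\theta(A)$.
\end{enumerate}
\end{main}

\begin{main}\label{C}
Let $\theta$ be as in Theorem~\ref{B}. Then $\dr\theta\le1$ if and only if $\theta$ is nuclear on its range and every quasitrace on $B$ restricts to a faithfully quasidiagonal trace on $\theta(A)$. If all quasitraces on $B$ are traces, these conditions are also equivalent to $\dr\theta<\infty$.
\end{main}

The codomain need not be separable, simple or exact. When its quasitraces are traces, the second condition in Theorem~\ref{B}(iii) follows from the first (Lemma~\ref{basic}). Identity maps therefore recover the dimension bound of \cite{OA1}, which we do not use.

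One would like to delete the quasitrace condition from Theorem~\ref{B}, and the linearity hypothesis from the last sentence of Theorem~\ref{C}. Neither is possible.

\begin{main}\label{D}
\begin{enumerate}[(a)]
\item There is a nuclear unital embedding of $C^*_r(\mathbb F_2)$ into a simple, separable, stably finite, $\Z$-stable $C^*$-algebra that has infinite nuclear dimension.
\item For every $n$ there is a $^*$-homomorphism $\theta$ from a separable nuclear $C^*$-algebra into a separable $\Z$-stable $C^*$-algebra with $n<\dr\theta<\infty$.
\end{enumerate}
\end{main}

In particular, the direct $\Z$-stable analogue of \cite[Theorem~C]{BGSW} is false. The examples necessarily involve non-linear quasitraces, whose existence was first established in \cite{OA2}. We need one with an additional property, and construct it directly. We do not decide between the values $0$ and $1$; for that question see \cite[Section~7]{BGSW} and \cite{CN}.

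\subsection*{Discussion of methods}

As in \cite{BBSTWW,BGSW}, we approximate $\theta\otimes h$ using one order zero map, where $h$ has spectrum $[0,1]$, and then use the decomposition $1=h+(1-h)$. This needs a finite dimensional model with the same invariant as $\theta\otimes h$, and a uniqueness theorem. Our invariant is the cone of quasitraces \cite{ERS}.

The uniqueness theorem, Theorem~\ref{unique}, replaces the $\mathcal O_2$-stable classification \cite{G} used in \cite{BGSW}. Hyperfiniteness matches two maps with respect to finitely many quasitraces, and convexity makes the matching uniform. The remainder is absorbed by a non-simple version of Matui and Sato's property (SI) \cite{MS}, proved by excision in the manner of Kirchberg and R\o rdam \cite{KR}. The closest earlier argument is that of \cite{OA1}. It also splits off a negligible remainder, and it also measures errors relative to a generator of the relevant ideal. It works with the traces of one nuclear algebra, whereas we must allow non-linear quasitraces and must control multiplicativity.

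The models are built in Section~\ref{S4}. The quasidiagonal approximations attached to individual quasitraces are glued by a separation argument, which rests on Robert's theorem that quasitraces form a lattice \cite{Rob}.

Section~\ref{S1} contains preliminaries, and Section~\ref{S2} proves that our conditions are necessary. Theorems~\ref{A}--\ref{C} are proved in Section~\ref{S5}, and Theorem~\ref{D} in Section~\ref{S6}.

\section{Traces and quasitraces}\label{S1}

This section fixes notation and introduces the two classes of traces that appear in the main theorems.

Ideals are closed and two-sided, $\Ped$ denotes the Pedersen ideal, $CA=C_0((0,1])\otimes A$, and $B_\seq=\ell^\infty(B)/c_0(B)$. We write $\K$ for the compact operators and $\Q$ for the universal UHF algebra, with trace $\tr$. We absorb surplus factors $1_\Q$ without comment, using an isomorphism $\Q\otimes\Q\to\Q$ whose composition with $x\mapsto x\otimes1$ is approximately inner. Order zero maps and their functional calculus are as in \cite[Section~1]{BGSW}. For exact $A$ we use \cite[Propositions 3.2 and 3.3]{D}:
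\begin{enumerate}[(N1)]
\item a nuclear map on $A$ that vanishes on an ideal $J$ induces a nuclear map on $A/J$;
\item a sequence of nuclear cpc maps $A\to B_n$ defines a nuclear map $A\to\prod B_n$.
\end{enumerate}

All traces and quasitraces are lower semicontinuous with values in $[0,\infty]$, and quasitrace means $2$-quasitrace. The quasitraces on $B$ are defined on $(B\otimes\K)_+$ and form a cone $\QT(B)$. The map $\tau\mapsto d_\tau$ identifies it with the cone of functionals on the Cuntz semigroup $\Cu(B)$ \cite[Section~4]{ERS}. The ideals $\ker\tau$ and $\fin\tau$ are generated by the positive elements on which $\tau$ is zero, respectively finite. For an ideal $J$, the trace $\tau_J$ is $0$ on $J_+$ and $\infty$ elsewhere. We need the following standard facts.
\begin{enumerate}[(Q1)]
\item A quasitrace $\tau$ is order preserving and satisfies $\tau(x+y)\le2\tau(x)+2\tau(y)$. It restricts to a trace on every exact subalgebra \cite{H,BK}. It has a unique extension to $B\otimes\Q$, again denoted $\tau$.
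\item $\QT(B)$ is compact and Hausdorff in the topology in which $\tau_i\to\tau$ means that $\limsup\tau_i((b-\e)_+)\le\tau(b)\le\liminf\tau_i(b)$ for all $b\ge0$ and $\e>0$ \cite[Section~4]{ERS}.
\item If $D\cong D\otimes\Q$, $\gamma<1$, and $d_\tau(x)\le\gamma d_\tau(y)$ for all $\tau\in\QT(D)$, then $x\precsim y$ (\cite[Theorem~4.5]{Ror} and \cite[Proposition~6.2]{ERS}).
\item If $a,b\ge0$ and $\|a-b\|<\e$, then $(a-\e)_+=dbd^*$ for a contraction $d$ \cite[Lemma~2.2]{KR}.
\end{enumerate}

For separable $A$, fix a countable dense set $\mathcal A\subseteq A_+$ that is closed under $a\mapsto(a-r)_+$ for rational $r>0$. By (Q4), given $c\in A_+$ and $\e>0$ there are $a\in\mathcal A$, $r>0$ and a contraction $d$ with $\|a-c\|<\e$ and $a=d(c-r)_+d^*$. Every trace $\sigma$ on $A$ then satisfies
\begin{equation}\label{dense}
\sigma((c-\e)_+)\le\sigma(a)\le\sigma(c),\qquad d_\sigma(a)\le\sigma(c)/r.
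\end{equation}

\begin{lemma}\label{bary}
Let $b\in B_+$ and $K_b=\{\tau\in\QT(B):\tau(b)\le1\}$, a compact convex set. For $x\in\Ped(\overline{BbB})_+$ there is $C>0$ with $d_\tau(x)\le C\tau(b)$ for all $\tau$, and $\hat x\colon\tau\mapsto\tau(x)$ is continuous on $K_b$. Every positive Radon measure $m$ on $K_b$ has a barycentre: some $\tau\in\QT(B)$ with $\tau(b)<\infty$ satisfies $\tau(x)=\int\hat x\,dm$ for all such $x$.
\end{lemma}
\begin{proof}
We have $[x]\le N[(b-r)_+]$ for some $N$ and $r>0$, so $C=N/r$ works. Hence $\tau(x)\le\tau((x-\e)_+)+C\e$ on $K_b$, and (Q2) gives continuity. Finally, approximate $m$ weak$^*$ by finitely supported measures of the same mass, and take a cluster point of their barycentres.
\end{proof}

Given $\tau_n\in\QT(D_n)$ and a free ultrafilter $\omega$, the limit along $\omega$ of the quasitraces $(x_k)_k\mapsto\tau_n(x_n)$ on $\prod D_k$ is
\[
\tau_\omega((x_n)_n)=\sup_{\e>0}\lim_{n\to\omega}\tau_n((x_n-\e)_+).
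\]
It descends to the sequence algebra and to the ultraproduct $\prod_\omega D_n$, and it is a trace if all the $\tau_n$ are. We call it a \emph{limit quasitrace}. The next lemma is a form of the density of limit quasitraces studied in \cite{APRT}.

\begin{lemma}\label{limit}
Let $D\cong D\otimes\Q$, and let $x,y$ be positive matrices over $D_\seq$. If $d_\tau(x)\le d_\tau(y)$ for all limit quasitraces, then this holds for all $\tau\in\QT(D_\seq)$.
\end{lemma}
\begin{proof}
Fix $k\in\mathbb N$ and $\e>0$. We claim that for some $\delta>0$ and all large $n$,
\[
k\,d_\tau((x_n-\e)_+)\le(k+1)\,d_\tau((y_n-\delta)_+),\qquad\tau\in\QT(D).
\]
Otherwise, after rescaling, there are $n_1<n_2<\cdots$ and $\tau_{n_j}$ whose dimension functions are at most $1$ on $(y_{n_j}-1/j)_+$ and at least $(k+1)/k$ on $(x_{n_j}-\e)_+$. A limit along this subsequence has $d_\tau(y)\le1<d_\tau(x)$, a contradiction.

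By (Q3), $k[(x_n-\e)_+]\le(k+2)[(y_n-\delta)_+]$ for large $n$. The gap $\delta$ gives uniformly bounded witnesses for comparison with $(k+2)[y_n]$. So $k[(x-\e)_+]\le(k+2)[y]$, and the lemma follows.
\end{proof}

\begin{definition}\label{def}
Let $\sigma$ be a trace on a separable $C^*$-algebra $A$.
\begin{enumerate}[(i)]
\item $\sigma$ is \emph{hyperfinite} if the von Neumann algebra generated by $\fin\sigma$ in the GNS representation of $\sigma$ is injective (or zero).
\item $\sigma$ is \emph{faithfully quasidiagonal} if there are finite dimensional $C^*$-algebras $F_n$ with traces $t_n$, cpc maps $\psi_n\colon A\to F_n$ and a free ultrafilter $\omega$ such that the induced map $\psi\colon A\to\prod_\omega F_n$ is a $^*$-homomorphism, $\psi(\ker\sigma)=0$, and $\sigma=t_\omega\circ\psi$.
\end{enumerate}
\end{definition}

In (ii) the $t_n$ may be taken faithful and finite: delete the matrix blocks of weight $0$, and replace infinite weights by $n$.

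Condition (i) can be tested on the bounded traces $\sigma|_{\overline{aAa}}$, where $a=(c-r)_+$ with $\sigma(c)<\infty$ and $r>0$, because the corresponding corners exhaust the von Neumann algebra. A bounded trace $\sigma$ on an exact algebra is hyperfinite if and only if it is \emph{amenable}, meaning that $x\otimes y^{\mathrm{op}}\mapsto\sigma(xy)$ is continuous for the minimal tensor norm \cite[Theorems 3.1.6 and 3.2.2, Section~4.3]{Br}.

\begin{lemma}\label{basic}
Let $A$ be separable and exact.
\begin{enumerate}[(a)]
\item Faithfully quasidiagonal traces on $A$ are hyperfinite.
\item $\tau_J$ is faithfully quasidiagonal if and only if $A/J$ is quasidiagonal.
\item If $\theta\colon A\to B$ is a nuclear $^*$-homomorphism and $\tau$ is a trace on $B$, then $\tau\theta$ is hyperfinite.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $a=(c-r)_+$ as above, and let $p_n$ be the spectral projection of $\psi_n(c)$ for $(r,\infty)$. Then $\lim_\omega t_n(p_n)\le2\sigma(c)/r$. On $\overline{aAa}$ we have $\sigma(xy)=\lim_\omega t_n(p_n\psi_n(x)p_n\psi_n(y)p_n)$, so $\sigma$ is amenable there.

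(b) If $A/J$ is quasidiagonal, equip its quasidiagonal approximations with the traces $\tau_{\{0\}}$. Conversely, a map $\psi$ witnessing the definition has kernel exactly $J$. By (N2) and (N1) it induces a nuclear embedding of $A/J$ into $\prod_\omega F_n$, which lifts by the Choi--Effros theorem.

(c) Passing to $\overline{aAa}$ and $\overline{\theta(a)B\theta(a)}$, we may assume that $\tau$ is bounded. Nuclearity makes $\theta\otimes\theta^{\mathrm{op}}$ continuous from the minimal to the maximal tensor product, so $\tau\theta$ is amenable.
\end{proof}

A trace on $CA$ is determined by its values on positive elementary tensors. Indeed, these values determine its ideal of finiteness, since ideals of $CA$ are generated by elementary tensors. For $f\otimes a$ in that ideal, they determine the bounded trace on the hereditary subalgebra generated by $(f-\e)_+\otimes(a-\e)_+$, and these subalgebras generate the ideal.

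The next lemma is an unbounded version of the quasidiagonality of amenable traces on cones \cite{BCW}. The cut-down in its proof comes from \cite{SWW}.

\begin{lemma}\label{cone}
Let $\sigma$ be a hyperfinite trace on a separable $C^*$-algebra $A$, and let $m$ be a probability measure on $(0,1]$ with full support. Then the trace $m\otimes\sigma$ on $CA$ is hyperfinite and faithfully quasidiagonal.
\end{lemma}
\begin{proof}
As $\ker(m\otimes\sigma)=C(\ker\sigma)$, we may assume that $\sigma$ is faithful. Put $I=\fin\sigma$, so that $\fin(m\otimes\sigma)=CI$. Let $\pi\colon A\to M$ be the GNS representation, with normal trace $\bar\sigma$ on $M$. The von Neumann algebra of $m\otimes\sigma$ is $L^\infty(m)\bar\otimes M$, which is injective.

Choose projections $p_n\nearrow1$ in $M$ of finite trace. By Connes' theorem there are finite dimensional $F_n\subseteq p_nMp_n$ whose trace preserving expectations give cpc maps $E_n\colon A\to F_n$ with $E_n(a)\to\pi(a)$ strong$^*$ and $\bar\sigma E_n\le\sigma$ on $I_+$. The strong$^*$ null sequences form an ideal in the $C^*$-algebra of strong$^*$ convergent sequences in $\prod F_n$. A quasicentral approximate unit for this ideal and a diagonal argument give positive contractions $e_n\in F_n$ with $e_n\to1$ strongly and
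\[
\|[e_n,E_n(a)]\|\to0,\qquad\|e_n(E_n(ab)-E_n(a)E_n(b))\|\to0.
\]
Let $s_n\in L^\infty(m)$ be $[0,1]$-valued step functions converging uniformly to the identity function. Put $G_n=C^*(1,s_n)\otimes F_n$ and $c_n=s_n\otimes e_n$, and let $t_n$ be the restriction of $m\otimes\bar\sigma$ to $G_n$. Then $\psi(f\otimes a)=(f(c_n)E_n(a))_n$ defines a $^*$-homomorphism $CA\to\prod_\omega G_n$. It has the cpc lift
\[
x\mapsto\sum_{j=1}^ku_j(c_n)^{1/2}E_n(x(j/k))u_j(c_n)^{1/2},
\]
where the $u_j$ are the hat functions of mesh $1/k$ and $k=k(n)\to\infty$ slowly.

The lift converges strong$^*$ to the GNS representation, so lower semicontinuity of $m\otimes\bar\sigma$ gives $t_\omega\psi\ge m\otimes\sigma$ on $CI$. If $\sigma(a)<\infty$, then $E_n(a)^{1/2}\to\pi(a)^{1/2}$ in $L^2(\bar\sigma)$, because the convergence holds weakly and $\bar\sigma E_n(a)\le\sigma(a)$. Hence $t_\omega\psi(f\otimes a)\le m(f)\sigma(a)$, and $t_\omega\psi=m\otimes\sigma$ on $CI$. To obtain the value $\infty$ outside $CI$, add as direct summands quasidiagonal approximations of $C(A/I)$, which exist by \cite{V}, with the traces $\tau_{\{0\}}$.
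\end{proof}

\section{Consequences of finite dimension}\label{S2}

Here we prove that the conditions in Theorems~\ref{A}--\ref{C} are necessary. Domains are separable from now on.

Recall that $\dimnuc\theta\le n$ means that $\theta$ is a point-norm limit of maps $\eta_k\psi_k$, where $\psi_k\colon A\to F_k=F_k^{(0)}\oplus\dots\oplus F_k^{(n)}$ is cpc, $F_k$ is finite dimensional, and each $\eta_k^{(i)}=\eta_k|_{F_k^{(i)}}$ is cpc order zero. For $\dr\theta\le n$ one also asks that $\eta_k$ be contractive. We use \cite[Propositions 1.6 and 1.7, Lemma~1.9]{BGSW}:
\begin{enumerate}[(D1)]
\item neither invariant changes when $\theta$ is corestricted to a hereditary subalgebra containing its range;
\item if $\dimnuc\theta\le n$, the $\psi_k$ can be chosen approximately order zero;
\item $\dr\theta\le n$ if and only if there are approximations witnessing $\dimnuc\theta\le n$ in which the $\psi_k$ are approximately multiplicative.
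\end{enumerate}

\begin{proposition}\label{range}
A $^*$-homomorphism $\theta\colon A\to B$ has the same nuclear dimension and decomposition rank as the inclusion $\theta(A)\subseteq B$. In particular, if $\dimnuc\theta<\infty$, then $\theta$ is nuclear on its range and $\theta(A)$ is exact.
\end{proposition}
\begin{proof}
Approximations of the inclusion give approximations of $\theta$. Conversely, take approximations of $\theta$ as above and fix $\delta>0$. Delete the matrix blocks on which $\eta_k$ has norm at most $\delta$. This changes $\eta_k\psi_k$ by at most $(n+1)\delta$. On a matrix block an order zero map is a multiple of a complete isometry, so now
\[
\delta\limsup_k\|(\psi_k\otimes\id)(Y)\|\le\|(\theta\otimes\id)(Y)\|,\qquad Y\in(A\otimes B(\ell^2))_+.
\]
Adjoin units to $A$ and $B$, and extend $\theta$ and $\psi_k$ unitally. The ucp map into the sequence algebra induced by $(\psi_k\otimes\id)_k$ vanishes on the ideal $\ker(\theta\otimes\id)$. Hence
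\[
\limsup_k\|(\psi_k\otimes\id)(Y)\|\le\|(\theta\otimes\id)(Y)\|\quad\text{for all }Y.
\]
Let $S\subseteq\theta(\tilde A)$ be a finite dimensional operator system, with a unital self-adjoint linear lift $s\colon S\to\tilde A$. Apply the inequality to a direct sum of matrices that almost norm the maps $\psi_ks$. This gives $\|\psi_ks\|_{\mathrm{cb}}\to1$. By \cite[Appendix~B]{BO} and Arveson's extension theorem, there are ucp maps $\psi_k'\colon\theta(\tilde A)\to F_k$ with $\|\psi_k'|_S-\psi_ks\|\to0$. If $\theta(a)\in S$, then $a-s\theta(a)\in\ker\theta$, so $\psi_k'\theta(a)-\psi_k(a)\to0$. As $S$ and $\delta$ are arbitrary, the maps $\eta_k\psi_k'$ supply the required approximations.
\end{proof}

\begin{proposition}\label{nechyp}
If $A$ is exact and $\theta\colon A\to B$ has finite nuclear dimension, then $\tau\theta$ is hyperfinite for every $\tau\in\QT(B)$.
\end{proposition}
\begin{proof}
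By (D1) we may pass to hereditary subalgebras and assume that $\tau$ is bounded, and hence norm continuous. Take approximations as in (D2). By (Q1), $t_k=\sum_i\tau\eta_k^{(i)}$ is a trace on $F_k$, and these traces are uniformly bounded. Let $\psi$ be the order zero map induced by $(\psi_k)$, let $\psi^2$ be its square under the functional calculus, and put $\sigma'=t_\omega\circ\psi^2$. Then $\sigma'(xy)=\lim_\omega t_k(\psi_k(x)\psi_k(y))$, so $\sigma'$ is an amenable trace and is therefore hyperfinite. For $x\ge0$, (Q1) and the Cauchy--Schwarz inequality give
\[
\tau\theta(x)\le2^nt_\omega\psi(x)\le C\sigma'(x^2)^{1/2}
\]
for a constant $C$. So $\tau\theta$ is normal on the von Neumann algebra of $\sigma'$, and is hyperfinite too.
\end{proof}

\begin{proposition}\label{necqd}
Let $A$ be exact, let $\theta\colon A\to B$ have $\dr\theta\le n$, and let $\tau\in\QT(B)$. There is a faithfully quasidiagonal trace $\sigma'$ on $A$ with
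\[
(n+1)^{-1}\sigma'\le\tau\theta\le2^n\sigma'.
\]
If $\tau$ is a trace or $n\le1$, one can take $\sigma'=\tau\theta$.
\end{proposition}
\begin{proof}
Put $\sigma=\tau\theta$ and take approximations as in (D3). Choose $\delta_k\searrow0$ with $\|\eta_k\psi_k(a)-\theta(a)\|=o(\delta_k)$ for each $a\in\mathcal A$. Define
\[
t_k=\sum_i\tau\circ(\eta_k^{(i)}-\delta_k)_+,\qquad\sigma'=t_\omega\circ(\psi_k)_k.
\]
On a block where $t_k\ne0$, the map $\eta_k$ has norm greater than $\delta_k$ modulo $\ker\tau$. So for $a\in\mathcal A\cap\ker\sigma$, the component of $\psi_k(a)$ in that block has norm at most $\delta_k^{-1}\|\eta_k\psi_k(a)-\theta(a)\|$. Deleting the other blocks and using \eqref{dense}, we see that $\sigma'$ is witnessed by a map that vanishes on $\ker\sigma$. It remains to compare $\sigma'$ with $\sigma$.

Let $\mu_i\colon A\to B_\seq$ be the order zero map induced by the $i$th colour. Put $\sigma_i=\tau_\omega\mu_i$, where $\tau_\omega$ is the limit of the constant sequence $\tau$. These are traces by (Q1). Since $\sum_i\mu_i=\theta$, we have $\sigma_i\le\sigma\le2^n\sum_i\sigma_i$. If $\tau$ is a trace, then $\sigma=\sum_i\sigma_i$. The same holds if $n\le1$. Indeed, by Arveson's Radon--Nikodym theorem, in a faithful representation $\mu_0=T\theta(\cdot)$ with $T\in\theta(A)'$, so $\mu_0(a)$ commutes with $\theta(a)-\mu_0(a)$ for $a\ge0$. It therefore suffices to show that $\sigma'=\sum_i\sigma_i$.

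Fix $a\in A_+$ and $r,\e>0$. For $s\in[0,1]$, $u\in[0,\|a\|]$ and large $k$,
\[
(su-2r)_+\le(s-\delta_k)_+(u-r)_+\le(su-\e)_++\e1_{\{su>\delta_kr\}}.
\]
Substitute $\eta_k^{(i)}(1)$ for $s$, and the image of $\psi_k(a)$ under the supporting $^*$-homomorphism of $\eta_k^{(i)}$ for $u$. The first inequality gives $\sum_i\sigma_i\le\sigma'$. If $a\in\mathcal A$, then for large $k$,
\[
(su-\delta_kr)_+\precsim(\eta_k\psi_k(a)-\delta_kr)_+\precsim\theta(a).
\]
So the second gives $\sigma'((a-r)_+)\le\sum_i\sigma_i(a)+(n+1)\e\,d_\sigma(a)$. Thus $\sigma'(a)\le\sum_i\sigma_i(a)$ whenever $a\in\mathcal A$ and $d_\sigma(a)<\infty$. If $c\in A_+$ and $\sum_i\sigma_i(c)<\infty$, then $\sigma(c)<\infty$, and \eqref{dense} gives $\sigma'(c)\le\sum_i\sigma_i(c)$.
\end{proof}

\section{Uniqueness for nuclear $^*$-homomorphisms}\label{S3}

Throughout this section $A$ is separable and exact. For cp maps $\phi,\psi\colon A\to D$, write $\phi\precsim\psi$ if $\phi$ is a point-norm limit of maps $v^*\psi(\cdot)v$ with $v\in D$. We first show that a map which is negligible for all quasitraces can be absorbed.

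\begin{lemma}\label{SI}
Let $\psi\colon A\to E$ be a $^*$-homomorphism, and let $\rho\colon A\to E$ be a nuclear cp map with $\rho(\fin\tau\psi)\subseteq\ker\tau$ for all $\tau\in\QT(E)$. Then $\rho\otimes1_\Q\precsim\psi\otimes1_\Q$.
\end{lemma}
\begin{proof}
Fix a finite set $\mathcal F\subseteq A_{\mathrm{sa}}$. Let $\Gamma$ consist of the tuples $((y_a)_{a\in\mathcal F},z)\in E_{\mathrm{sa}}^{\mathcal F}\times E_+$ such that for every non-zero projection $q\in\Q$ there is $v\in E\otimes\Q$ with
\[
\pm\big(v^*(\psi(a)\otimes q)v-y_a\otimes1\big)\le z\otimes1,\qquad a\in\mathcal F.
\]
Splitting $q$ in two shows that $\Gamma$ is a convex cone. It is invariant under $y\mapsto b^*yb$ for $b\in E$. It suffices to show that $w=((\rho(a))_a,0)$ lies in its closure.

Suppose not. Consider the self-adjoint functionals of norm at most $1$ on $E^{\mathcal F}\oplus E$ that are non-negative on $\Gamma$. By the Hahn--Banach and Krein--Milman theorems, an extreme point $f$ of this set has $f(w)<0$. For a central projection $p\in E^{**}$, Kaplansky's density theorem shows that $pf$ and $(1-p)f$ are non-negative on $\Gamma$. Their norms add up to $\|f\|$, so $pf\in\{0,f\}$. Hence $f$ is normal in a factor representation $\pi\colon E\to M=\pi(E)''$. We reach a contradiction by showing that $\pi(w)$ lies in the weak$^*$ closure $\Gamma'$ of $\pi(\Gamma)$.

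Let $J$ be the largest ideal of $A$ in the kernel of $\pi\rho$. By (N1), $\pi\rho$ is nuclear on $A/J$. By the Krein--Milman and Kadison transitivity theorems, it is therefore a point-norm limit of sums of maps
\[
\chi(a)=\sum_{i,j=1}^k\lambda(c_i^*ac_j)m_i^*m_j,
\]
where $\lambda$ is a pure state vanishing on $J$, $c_i\in A$ and $m_i\in M$. It suffices to prove that $((\chi(a))_a,0)\in\Gamma'$.

Given $\delta>0$, excision \cite{AAP} provides a positive contraction $e\in A$ with $\lambda(e)=1$ and
\[
\big\|[ec_i^*ac_je-\lambda(c_i^*ac_j)e^2]_{i,j}\big\|\le\delta,\qquad a\in\mathcal F.
\]
Put $e_0=(e-\frac12)_+$, and let $I$ be the ideal of $E$ generated by $\rho(\overline{Ae_0A})$. Since $e_0\notin J$, the algebra $\pi(I)$ is non-zero and so weakly dense in $M$. By hypothesis, $I\subseteq\ker\tau$ whenever $d_\tau(\psi(e_0))<\infty$. So (Q3) gives $b\otimes1\precsim\psi(e_0)\otimes q$ for all $b\in I_+$ and $q\ne0$.

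Take $b\in I_+$, a function $0\le g\le1$ in $C_c((0,\infty))$, and $d_1,\dots,d_k\in I$ with $g(b)d_i=d_i$. The comparison just obtained gives $u\in E\otimes\Q$ with $u=(1\otimes q)u$, $\|u\|\le2$ and $u^*(\psi(e^2)\otimes1)u=g(b)\otimes1$. The element $v=\sum_j(\psi(c_je)\otimes1)u(d_j\otimes1)$ shows that
\[
\Big(\Big(\sum_{i,j}\lambda(c_i^*ac_j)d_i^*d_j\Big)_a,\ 4\delta\sum_jd_j^*d_j\Big)\in\Gamma.
\]
Such tuples $(d_i)$ are dense in $I^k$. By Kaplansky's theorem, $((\chi(a))_a,4\delta\sum_jm_j^*m_j)\in\Gamma'$. Now let $\delta\to0$.
\end{proof}

The next two lemmas deal with the part that quasitraces do see. In both, $D\cong D\otimes\Q$, $\gamma<1$, and $\phi,\psi\colon A\to D$ are $^*$-homomorphisms such that $\tau\psi$ is hyperfinite and $\tau\phi\le\gamma\tau\psi$ for every $\tau\in\QT(D)$. We write $\Delta_X=X^*\psi(\cdot)X-\phi$, also when $X$ lies in a larger algebra.

\begin{lemma}\label{local}
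For $l=1,\dots,m$, let $\tau_l\in\QT(D)$ and $g_l\in\Ped(\fin\tau_l\psi)_+$. For each $\delta>0$ there is a contraction $X\in D$ with $\tau_l(\Delta_X(g_l)^2)<\delta$ for all $l$.
\end{lemma}
\begin{proof}
Put $I_l=\fin\tau_l\psi$. Identify the von Neumann algebra of $\tau_l\psi$ with $z_lA^{**}$ for a central projection $z_l\in I_l^{**}$. Let $\sigma_l$ be the normal semifinite trace with support $z_l$ that extends $\tau_l\psi|_{I_l}$, and write $\|\cdot\|_l$ for its $L^2$-seminorm.

The support projection of $z_lg_l$ has finite $\sigma_l$-trace, so the supremum $s$ of these $m$ projections is finite. A normal semifinite trace on a finite von Neumann algebra is semifinite on the centre. So there is a central projection $z$ with $\sigma_l(sz)<\infty$ and $\|(1-z)g_l\|_l$ as small as we like, for all $l$. The algebra $szA^{**}s$ is finite and injective. Apply Connes' theorem to each of the summands into which the $z_l$ cut it. We obtain a finite dimensional $F\subseteq szA^{**}s$ with $z_lF\subseteq F$, and self-adjoint $x_l\in z_lF$ with $\|x_l-g_l\|_l$ as small as we like.

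Next we move $F$ into $A$. Consider a block of $F$ with matrix units $e_{ij}$, and let $L$ be the set of $l$ for which it lies under $z_l$. The trace $\sum_{l\in L}\sigma_l$ is densely finite on $I_L=\bigcap_{l\in L}I_l$, and $e_{11}\in I_L^{**}$. So $e_{11}$ is an $L^2$-limit of positive contractions $b\in I_L$. By \cite[Lemma~1.1]{HKW}, the inclusion $F\subseteq A^{**}$ is a strong$^*$ limit of cpc order zero maps $\eta_0\colon F\to A$. Define a cpc order zero map blockwise by
\[
\eta(e_{ij})=\eta_0(e_{i1})\,b\,\eta_0(e_{1j}).
\]
Then $\eta(z_lF)\subseteq I_l$. Choosing first the elements $b$ and then $\eta_0$, we make $\|\eta(x)-x\|_l$ as small as we like on the unit ball of $z_lF$.

Let $f_0(t)=(3t-2)_+$ and $f_1(t)=\min(2t,1)$. As $|f_i(t)-t|\le3(t-t^2)$, with $p=z_l1_F$ we have
\[
\|f_i(\eta)(x_l)-\eta(x_l)\|_l\le3\|x_l\|\,\|\eta(p)-\eta(p)^2\|_l.
\]
So we can arrange that $\|f_i(\eta)(x_l)-g_l\|_l^2<\delta/8$ for $i=0,1$ and all $l$.

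For each block put $c=\eta(e_{11})$. By (Q3), $\phi((c-\frac12)_+)\precsim\psi((c-\frac12)_+)$. Hence there is $y\in D$ with $y^*y=\phi(f_0(c))$ and $\psi(f_1(c))y=y$. Let $\pi\colon F\to A^{**}$ be the supporting $^*$-homomorphism of $\eta$, and let $X\in D$ be the sum over all blocks of $\sum_i\psi^{**}(\pi(e_{i1}))\,y\,\phi^{**}(\pi(e_{1i}))$. Then $X^*X=\phi(f_0(\eta)(1))\le1$ and $X^*\psi(f_1(\eta)(x))X=\phi(f_0(\eta)(x))$ for $x\in F$. Therefore
\[
\Delta_X(g_l)=X^*\psi\big(g_l-f_1(\eta)(x_l)\big)X-\phi\big(g_l-f_0(\eta)(x_l)\big),
\]
and (Q1) gives $\tau_l(\Delta_X(g_l)^2)<4(\delta/8)+4(\delta/8)=\delta$.
\end{proof}

\begin{lemma}\label{global}
There is a contraction $X\in E=(D\otimes\Q)_\seq$ with $\Delta_X(\fin\tau\psi)\subseteq\ker\tau$ for all $\tau\in\QT(E)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and finitely many $g_l=(a_l-r_l)_+$ with $a_l\in A_+$ and $r_l>0$. The hypothesis, applied to traces of the form $\tau_J$, shows that $\phi(a_l)$ lies in the ideal generated by $\psi(a_l)$. So by Lemma~\ref{bary}, each contraction $X\in D$ defines a continuous function on $\bigsqcup_lK_{\psi(a_l)}$, given on the $l$th part by $\tau\mapsto\tau(\Delta_X(g_l)^2)$. By Lemmas~\ref{bary} and~\ref{local}, every probability measure on this space gives arbitrarily small integral to one of these functions. By the Hahn--Banach theorem, some convex combination of them is less than $\delta$ everywhere, and we may take its coefficients $\lambda_j$ rational. Let $X_j$ be the corresponding contractions, and choose projections $p_j\in\Q$ with sum $1$ and traces $\lambda_j$. Then $X=\sum_jX_j\otimes p_j$ satisfies
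\begin{equation}\label{rel}
\tau(\Delta_X((a_l-r_l)_+)^2)\le\delta\,\tau\psi(a_l),\qquad\tau\in\QT(D).
\end{equation}

Enumerate $\mathcal A\times\mathbb Q_{>0}$. Let $X\in E$ have as its $n$th coordinate a contraction satisfying \eqref{rel} for the first $n$ pairs with $\delta=1/n$. Fix a pair $(a,r)$ and put $y=\Delta_X((a-2r)_+)^2$. Applying \eqref{rel} to the pair $((a-r)_+,r)$ shows that $\tau(y)=0$ for every limit quasitrace with $\tau\psi(a)<\infty$. Hence $Nd_\tau(y)\le d_\tau(\psi(a))$ for all $N$ and all limit quasitraces. By Lemma~\ref{limit} this holds for all $\tau\in\QT(E)$. Letting $r\to0$, we get $\Delta_X(a)\in\ker\tau$ whenever $a\in\mathcal A$ and $d_\tau(\psi(a))<\infty$. These $a$ are dense in $(\fin\tau\psi)_+$ by \eqref{dense}.
\end{proof}

\begin{theorem}\label{unique}
Let $A$ be separable and exact, and let $\phi,\psi\colon A\to B$ be nuclear $^*$-homomorphisms. Suppose that for every $\tau\in\QT(B)$ the traces $\tau\phi$ and $\tau\psi$ are equal and hyperfinite. Let $h\in\Q_+$ have spectrum $[0,1]$. Then $(\phi(\cdot)\otimes h)\oplus0$ and $(\psi(\cdot)\otimes h)\oplus0$ are approximately unitarily equivalent in $M_4((B\otimes\Q)^\sim)$.
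\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{dom}
\phi\otimes p\precsim\psi\otimes1_\Q\quad\text{for every projection }p\ne1\text{ in }\Q.
\end{equation}
Choose a projection $p'$ with $\tr p<\tr p'<1$. Put $\phi_1=\phi\otimes p$, $\psi_1=\psi\otimes p'$ and $\psi_2=\psi\otimes(1-p')$. Let $X\in E$ be given by Lemma~\ref{global} for $\phi_1$ and $\psi_1$, and put $\chi=X^*\psi_1(\cdot)X$. Let $N$ be the ideal of $C^*(\phi_1(A),\chi(A))$ generated by $(\chi-\phi_1)(A)$.

Let $\tau\in\QT(E)$ and $I=\fin\tau\psi_1=\fin\tau\psi_2$. Modulo $\ker\tau$, the cpc map $\chi$ agrees with $\phi_1$ on $I$. So $I$ lies in its multiplicative domain, and $\chi(a)\phi_1(g)=\phi_1(ag)$ modulo $\ker\tau$ for $a\in A$ and $g\in I$. It follows that $N\phi_1(I)\subseteq\ker\tau$. By Lemma~\ref{SI}, $e^{1/2}\phi_1(\cdot)e^{1/2}\otimes1_\Q\precsim\psi_2\otimes1_\Q$ for every $e\in N_+$. As $e$ runs through a quasicentral approximate unit of $N$,
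\[
(1-e)^{1/2}\chi(a)(1-e)^{1/2}+e^{1/2}\phi_1(a)e^{1/2}\to\phi_1(a).
\]
Since $\psi_1$ and $\psi_2$ lie in complementary corners, $\phi_1\otimes1\precsim(\psi_1+\psi_2)\otimes1$ in $E\otimes\Q$. Passing to coordinates gives \eqref{dom}.

Now put $\rho=(\phi\otimes1_\Q)\oplus(\psi\otimes1_\Q)$ and
\[
C=\big(M_2(B\otimes\Q)_\seq\cap\rho(A)'\big)/\operatorname{Ann}\rho(A).
\]
The two diagonal corners define projections $P,P'\in C$. Cutting the witnesses for \eqref{dom} by an approximate unit of $\psi(A)$ gives a contraction $v=v(1\otimes p)\in(B\otimes\Q)_\seq$ with $v^*(\psi(a)\otimes1)v=\phi(a)\otimes p$. Expanding $|(\psi(a)\otimes1)v-v(\phi(a)\otimes1)|^2$ shows that $v$ intertwines the two maps. Hence $P(1\otimes p)\precsim P'$ in $C$. Taking $\tr p=k/(k+1)$ gives $k[P]\le(k+1)[P']$ for all $k$. By symmetry, $\tau(P)=\tau(P')$ for all $\tau\in\QT(C)$.

Say that a projection $R\in C\otimes\Q$ has \emph{size} $s>0$ if $\tau(R)=s\tau(P)$ for all $\tau$. If $R$ and $R'$ have sizes $s<s'$, then $R$ embeds in $R'$ with a complement of size $s'-s$. Indeed, (Q3) embeds $R\oplus(P\otimes q)$ in $R'$ for a small projection $q\ne0$. The complement of $R$ then dominates $P\otimes q$, so it has the right value also when $\tau(P)=\infty$.

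Fix $\e>0$. The quantile function of $h$ is continuous. So for large $n$ there are $1=t_0\ge\dots\ge t_n=0$ with $t_{j-1}-t_j<\e$, and partitions of $1_\Q$ into projections $(e_j)_{j=1}^n$ and $(e_j')_{j=0}^n$, such that $h$ is within $\e$ of both $\sum t_je_j$ and $\sum t_je_j'$. Here $e_0'$ and $e_n'$ have trace $1/(2n)$, and the others have trace $1/n$. Embed $P'\otimes e_0'$ in $P\otimes e_1$. Embed its complement in $P'\otimes e_1'$, the new complement in $P\otimes e_2$, and so on. Every complement has size $1/(2n)$. We stop when only $P'\otimes e_n'$ and part of $P\otimes e_n$ are unmatched. This yields a partial isometry $v\in C\otimes\Q$ with
\[
\|v(P\otimes h)-(P'\otimes h)v\|\le3\e,
\]
and with $(1-v^*v)(P\otimes h)$ and $(P'\otimes h)(1-vv^*)$ of norm at most $\e$. Lift $v$ to a contraction commuting with $\rho(A)$, again called $v$. The unitary
\[
\begin{pmatrix}v&(1-vv^*)^{1/2}\\-(1-v^*v)^{1/2}&v^*\end{pmatrix}
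\]
intertwines the copies of $\phi(a)\otimes1\otimes h$ and $\psi(a)\otimes1\otimes h$ up to $5\e\|a\|$. Passing to coordinates and permuting the corners completes the proof.
\end{proof}

\section{Construction of finite dimensional models}\label{S4}

This section turns quasidiagonality of individual traces into one approximation of $\theta\otimes h$.

\begin{definition}
A cpc map $\mu\colon A\to D$ is \emph{one-coloured} if $\mu\otimes e_{11}$ is a point-norm limit of maps $\eta_n\psi_n$, where $F_n$ is finite dimensional, $\psi_n\colon A\to F_n$ is cpc and $\eta_n\colon F_n\to D\otimes\K$ is cpc order zero. It is \emph{quasidiagonally one-coloured} if the $\psi_n$ can be chosen approximately multiplicative.
\end{definition}

Up to and including Proposition~\ref{model}, $A$ is separable and exact, and $\theta\colon A\to B$ is a nuclear $^*$-homomorphism such that $\tau\theta$ is faithfully quasidiagonal for every $\tau\in\QT(B)$. We may assume that $B$ is stable.

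By \cite[Sections 2.2 and 4]{Rob}, the pointwise and algebraic orders on quasitraces agree, and quasitraces form a complete lattice. So for an ideal $I$ of $B$, the densely finite quasitraces on $I$ are the positive cone of a Dedekind complete vector lattice $M(I)$. We regard its elements as functions on $\Ped(I)_+$. Increasing suprema are computed pointwise.

A quasitrace $\nu$ on an ideal $J$ has a least extension $\bar\nu\in\QT(B)$, given by
\begin{align*}
d_{\bar\nu}(b)&=\sup\{d_\nu(y):y\in\Cu(J),\ y\le[b]\}\\
&=\sup\{d_\nu(c):c\in(J\cap\overline{bBb})_+\}.
\end{align*}
The first formula defines a functional by the weak Riesz decomposition property of $\Cu(B)$ \cite{Rob}. The second supremum is directed, so $\nu\mapsto\bar\nu$ is additive. It also preserves increasing suprema. Restriction to $I\cap J$ followed by least extension defines a projection $E_J$ on $M(I)$ with $0\le E_J\le1$, which is therefore a band projection. These projections commute with restriction to smaller ideals, and $E_JE_{J'}=E_{J\cap J'}$.

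Fix a finite set $\mathcal G\subseteq A$ and $\delta>0$. An \emph{approximation} is a triple $\alpha=(F,t,\psi)$, where $F$ is finite dimensional, $t$ is a faithful finite trace on $F$, and $\psi\colon A\to F$ is cpc and $(\mathcal G,\delta)$-multiplicative. A \emph{test} is a pair $(a,r)$ with $a\in A_+$ and $r>0$. Put
\[
v_{a,r}(\alpha)=t((\psi(a)-r)_+).
\]
Given a finite set $S$ of tests, a \emph{piece} for $S$ is a triple $(\alpha,c,\e)$, where $\e>0$ and $c\in B_+$ is a contraction that lies in $\Ped(\overline{B\theta(a)B})$ for every $(a,r)\in S$ with $v_{a,r}(\alpha)\ne0$. For a finite family of pieces we put
\[
V_{a,r}(\tau)=\sum_iv_{a,r}(\alpha_i)\,\tau((c_i-\e_i)_+),\qquad\text{with }0\cdot\infty=0.
\]

\begin{lemma}\label{glue}
For every finite set $S$ of tests and $\kappa>0$, there is a finite family of pieces for $S$ such that
\[
|V_{a,r}(\tau)-\tau\theta((a-r)_+)|\le\kappa\,\tau\theta(a)
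\]
whenever $(a,r)\in S$ and $\tau\theta(a)<\infty$.
\end{lemma}
\begin{proof}
List the tests as $(a_l,r_l)$ for $l=1,\dots,m$. Write $v_l=v_{a_l,r_l}$, $x_l=\theta((a_l-r_l)_+)$ and $I_l=\overline{B\theta(a_l)B}$. The tuples $(V_{a_l,r_l})_l$ form a convex cone in $\bigoplus_lC(K_{\theta(a_l)},\mathbb R)$, and we must show that $(\hat x_l)_l$ lies in its closure. Take a continuous functional that is non-negative on the cone. By Lemma~\ref{bary} it gives $\mu_l\in M(I_l)$ and $\lambda_l\in\QT(B)$ with $|\mu_l|\le\lambda_l|_{I_l}$, $\lambda_l\theta(a_l)<\infty$ and
\begin{equation}\label{pos}
\sum_lv_l(\alpha)\,\mu_l((c-\e)_+)\ge0\quad\text{for every piece }(\alpha,c,\e).
\end{equation}
By the Hahn--Banach theorem, it suffices to prove that $\sum_l\mu_l(x_l)\ge0$.

For non-empty $L\subseteq\{1,\dots,m\}$ and $l\in L$, put $I_L=\bigcap_{k\in L}I_k$ and
\[
\mu_l^L=\prod_{k\notin L}(1-E_{I_k})(\mu_l|_{I_L})\in M(I_L).
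\]
The map $\nu\mapsto\bar\nu(x_l)$ extends to a positive order continuous functional $\Phi_l$ on the order ideal of $M(I_L)$ generated by $\lambda_l|_{I_L}$. Expanding $1=\prod_{k\ne l}(E_{I_k}+(1-E_{I_k}))$ on $M(I_l)$ gives $\mu_l(x_l)=\sum_{L\ni l}\Phi_l(\mu_l^L)$. So we may fix $L$ and prove that
\begin{equation}\label{goal}
\sum_{l\in L}\Phi_l(\mu_l^L)\ge0.
\end{equation}

Fix $0<\beta<1$. By Freudenthal's spectral theorem, the band generated by $\sum_l|\mu_l^L|$ splits into countably many disjoint bands on each of which the $\mu_l^L$ are almost proportional. Precisely, if $R$ is the projection onto one of them and $\nu=R\sum_l|\mu_l^L|\ne0$, then there are $\gamma_l\in\mathbb R$ with
\begin{equation}\label{prop}
|R\mu_l^L-\gamma_l\nu|\le\beta|\gamma_l|\nu,\qquad l\in L.
\end{equation}
(Divide the range of each density into $\{0\}$ and countably many intervals of small relative length.)

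Let $\alpha_n$ witness that $\sigma=\bar\nu\theta$ is faithfully quasidiagonal. For $k\notin L$ we have $E_{I_k}\nu=0$, so $\sigma(a_k)=0$. Hence for $\omega$-almost all $n$, the triple $\alpha_n$ is an approximation with $v_k(\alpha_n)=0$ for all $k\notin L$. Then $(\alpha_n,c,\e)$ is a piece for every positive contraction $c\in\Ped(I_L)$ and every $\e>0$. By \eqref{pos}, $\sum_{l\in L}v_l(\alpha_n)\mu_l|_{I_L}\ge0$ in $M(I_L)$. Applying the band projections and \eqref{prop} gives
\[
\sum_{\gamma_l\ne0}(\gamma_l+\beta|\gamma_l|)\,v_l(\alpha_n)\ge0.
\]
If $\gamma_l\ne0$, then $\nu$ is dominated by a multiple of $\lambda_l$, so $\sigma(a_l)<\infty$. The $t_n$-ranks of $(\psi_n(a_l)-r_l)_+$ are then bounded along $\omega$, and therefore $v_l(\alpha_n)\to\sigma((a_l-r_l)_+)=\Phi_l(\nu)$. Using \eqref{prop} again,
\[
\sum_{l\in L}\Phi_l(R\mu_l^L)\ge-2\beta\sum_{\gamma_l\ne0}|\gamma_l|\Phi_l(\nu)\ge-\frac{2\beta}{1-\beta}\sum_{l\in L}\Phi_l(R|\mu_l^L|).
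\]
Sum over the bands and let $\beta\to0$. As each $\Phi_l(|\mu_l^L|)$ is finite, \eqref{goal} follows.
\end{proof}

The lemma says nothing when $\tau\theta(a)=\infty$. We repair this by adding pieces that come from the ideals of $B$.

\begin{lemma}\label{twosided}
For every finite set $S$ of tests, there is a finite family of pieces for $S$ such that
\[
\tau\theta((a-3r)_+)\le V_{a,r}(\tau)\le(1+\delta)\tau\theta(a),\qquad(a,r)\in S,\ \tau\in\QT(B).
\]
\end{lemma}
\begin{proof}
Let $(a,r)\in S$, and let $P$ be a primitive ideal of $B$ with $\|\theta(a)+P\|\ge2r$. As $\tau_P\theta$ is faithfully quasidiagonal, there is an approximation $\alpha$ with $v_{a,r}(\alpha)\ne0$ and with $v_{b,s}(\alpha)=0$ for all $(b,s)\in S$ such that $\theta(b)\in P$. Since $P$ is prime, it does not contain the intersection $I$ of the ideals generated by the remaining elements $\theta(b)$. Choose a positive contraction $c\in\Ped(I)$ and $\e>0$ with $(c-\e)_+\notin P$. Then $(\alpha,c,\e)$ is a piece.

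The set of such $P$ is compact. So finitely many of the elements $(c-\e)_+$ generate an ideal $J$ with $\|\theta(a)+J\|<2r$, and then $\theta((a-2r)_+)\in\Ped(J)$. Collect these pieces for all tests in $S$, and multiply their traces $t$ by a small constant. By Lemma~\ref{bary}, we obtain a family whose functions $W_{a,r}$ satisfy
\[
\kappa\,\tau\theta((a-2r)_+)\le W_{a,r}(\tau)\le\tfrac\delta2\tau\theta(a)
\]
for some $0<\kappa<\delta/2$, all $(a,r)\in S$ and all $\tau$.

Write $a'=(a-2r)_+$. Apply Lemma~\ref{glue} with this $\kappa$ to $S$ together with the tests $(a',r)$, and call the resulting functions $V'$. Then $V'_{a,r}(\tau)\le(1+\kappa)\tau\theta(a)$. If $\tau\theta(a')<\infty$, then
\[
V'_{a,r}(\tau)\ge V'_{a',r}(\tau)\ge\tau\theta((a-3r)_+)-\kappa\,\tau\theta(a').
\]
If $\tau\theta(a')=\infty$, then $W_{a,r}(\tau)=\infty$. So the union of the two families works.
\end{proof}

For $s>0$, fix a positive contraction $h_s\in\Q$ distributed like $e^{-Y}$, where $Y$ has the Gamma distribution of shape $s$. Thus $\tr(h_s^k)=(1+k)^{-s}$. This distribution has no atoms and has support $[0,1]$, and it is Lebesgue measure when $s=1$. Under $\Q\otimes\Q\cong\Q$, the element $h_s\otimes h_{s'}$ is approximately unitarily equivalent to $h_{s+s'}$.

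\begin{proposition}\label{model}
For every $s>0$, the map $\theta(\cdot)\otimes h_s$ is quasidiagonally one-coloured.
\end{proposition}
\begin{proof}
Take pieces $((F_i,t_i,\psi_i),c_i,\e_i)$ from Lemma~\ref{twosided}. Increase the weights of the $t_i$ slightly so that they are rational, at the cost of replacing $1+\delta$ by $1+2\delta$. For an integer $N\ge\max_i\e_i^{-1}$ and $j=1,\dots,N$, let
\[
g_{ij}(u)=\min\big(1,(N(u-\e_i)-j+2)_+\big).
\]
These functions vanish at $0$. For $f\in C_0((0,1])_+$ and $u\in[0,1]$,
\[
f(1)(u-\e_i)_+\le\frac1N\sum_jf(g_{ij}(u))\le f(1)(u-\e_i)_++\frac{2\|f\|}N.
\]
Choose $^*$-homomorphisms $\iota_{ij}\colon F_i\to\Q\otimes\K$ with orthogonal ranges and $\tr\circ\iota_{ij}=t_i/N$. Put $F=\bigoplus F_i$, $\psi=\bigoplus\psi_i$ and
\[
\eta((x_i)_i)=\sum_{i,j}g_{ij}(c_i)\otimes\iota_{ij}(x_i).
\]
Then $\eta$ is cpc order zero. By the definition of a piece and Lemma~\ref{bary}, $\sum_iv_{a,r}(\alpha_i)d_\tau(c_i)$ is at most a constant times $\tau\theta(a)$. So for large $N$,
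\begin{equation}\label{est}
f(1)\tau\theta((a-3r)_+)\le\tau\big(f(\eta)((\psi(a)-r)_+)\big)\le(f(1)+3\delta\|f\|)\tau\theta(a)
\end{equation}
for all $f$ and $\tau$ and all $(a,r)\in S$.

Let $h=h_{s/2}$, with distribution $m$, and replace $\eta$ by $\eta(\cdot)\otimes h$, which maps into $D=B\otimes\Q\otimes\K\otimes\Q$. Applying \eqref{est} to the function $u\mapsto\tr f(uh)$ shows that the new map satisfies \eqref{est} with $m(f)$ in place of $f(1)$.

Now let $\delta\to0$, let $\mathcal G$ exhaust $\mathcal A$, and let $S$ exhaust $\mathcal A\times\mathbb Q_{>0}$. The resulting sequence $(\psi_n,\eta_n)$ defines a $^*$-homomorphism
\[
\Lambda\colon CA\to D_\seq,\qquad\Lambda(f\otimes a)=\big(f(\eta_n)(\psi_n(a))\big)_n,
\]
which is nuclear by (N2). We compare it with the nuclear $^*$-homomorphism $\Theta(f\otimes a)=\theta(a)\otimes1\otimes e_{11}\otimes f(h)$.

Let $\tau$ be a limit quasitrace on $D_\seq$, and let $\sigma=\tau\theta$, so that $\tau\Theta=m\otimes\sigma$. Take $a\in\mathcal A$ and rational $r>0$. The upper estimate in \eqref{est}, for the test $((a-r)_+,r)$, gives
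\[
\tau\Lambda(f\otimes(a-2r)_+)\le m(f)\sigma(a).
\]
The lower estimate, together with the scalar inequality $(x-r)_+(y-r)_+\le(xy-r^2)_+$, gives
\[
\tau\Lambda(f\otimes a)\ge m((f-r)_+)\,\sigma((a-3r)_+).
\]
Letting $r\to0$ and using \eqref{dense}, we see that $\tau\Lambda$ and $\tau\Theta$ agree on positive elementary tensors, and so are equal. By Lemma~\ref{limit}, $\tau\Lambda=\tau\Theta$ for every $\tau\in\QT(D_\seq)$. These traces are hyperfinite by Lemmas~\ref{basic}(a) and~\ref{cone}.

By Theorem~\ref{unique}, $(\Theta\otimes h)\oplus0$ is a point-norm limit of unitary conjugates of $(\Lambda\otimes h)\oplus0$. Evaluate at $\id_{(0,1]}\otimes a$, lift the unitaries and pass to coordinates. This shows that $\theta(\cdot)\otimes h\otimes h$ is quasidiagonally one-coloured, and hence so is $\theta(\cdot)\otimes h_s$.
\end{proof}

\begin{theorem}\label{core}
Let $A$ be separable and exact, and let $\theta\colon A\to B$ be a nuclear $^*$-homomorphism. If $\tau\theta$ is hyperfinite for every $\tau\in\QT(B)$, then $\theta(\cdot)\otimes h_{1/2}$ is one-coloured. If every $\tau\theta$ is faithfully quasidiagonal, then it is quasidiagonally one-coloured.
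\end{theorem}
\begin{proof}
The second statement is Proposition~\ref{model}. For the first, define $\theta'\colon CA\to B\otimes\Q$ by $\theta'(f\otimes a)=\theta(a)\otimes f(h_{1/4})$. By Lemma~\ref{cone}, Proposition~\ref{model} applies to $\theta'$, so $\theta'(\cdot)\otimes h_{1/4}$ is one-coloured. Compose with $a\mapsto\id_{(0,1]}\otimes a$.
\end{proof}

\section{Maps of dimension at most one}\label{S5}

We now assemble the proofs of Theorems~\ref{A}--\ref{C}. By Proposition~\ref{range}, both invariants are infinite unless $\theta$ is nuclear on its range, and we may replace $\theta$ by the inclusion of its range. So we assume that $A$ is exact and $\theta$ is nuclear and injective.

Suppose that $\theta(\cdot)\otimes h_{1/2}$ is one-coloured. Fix a finite set $\mathcal F\subseteq A$ of contractions and $\e>0$. Cones over finite dimensional algebras are projective, so order zero maps on such algebras can be perturbed into a member of any increasing sequence of subalgebras with dense union. Hence there are a unital copy $M_N\subseteq\Q$, an invertible positive contraction $h'\in M_N$ with $\|h'-h_{1/2}\|<\e$, a cpc map $\psi\colon A\to F$ and a cpc order zero map $\eta\colon F\to B\otimes M_N\otimes\K$ with
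\begin{equation}\label{half}
\|\eta\psi(a)-\theta(a)\otimes h'\otimes e_{11}\|<2\e,\qquad a\in\mathcal F.
\end{equation}
In the quasidiagonal case, $\psi$ can be taken $(\mathcal F,\e)$-multiplicative.

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
Necessity of the conditions is given by Propositions~\ref{nechyp} and~\ref{necqd}. The latter also covers the last sentence of Theorem~\ref{C}.

For sufficiency, Theorem~\ref{core} gives \eqref{half}. By \cite[Theorem~2.1]{Ror}, the dimension drop algebra $Z_{N,N+1}$ embeds unitally in $\Z$ with Lebesgue trace. After reparametrising the interval, we get a cpc order zero map $\iota\colon M_N\to\Z$ with $\tau_\Z(f(\iota)(x))=\tr(f(h_{1/2}))\tr(x)$. Then $k'=\iota(h')$ is distributed like $h_{1/2}\otimes h'$. This distribution has no atoms, and its distribution function $G$ satisfies $|G(t)-t|\le\e$ on $[0,1]$, because $h_{1/2}\otimes h_{1/2}$ has Lebesgue distribution. So $k=G(k')$ has Lebesgue distribution and $\|k-k'\|\le\e$.

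Positive contractions in $\Z$ with Lebesgue distribution are approximately unitarily equivalent \cite{CE}. Applying this to $k$ and $1-k$ gives a unitary $u\in\Z$ with $\|k'+uk'u^*-1\|<3\e$. The order zero map $(\id\otimes\iota\otimes\id)\eta$ and its conjugate by $u$, together with $\psi\oplus\psi$, approximate $\theta\otimes1_\Z\otimes e_{11}$ on $\mathcal F$ to within $7\e$.

By (D1), $\dimnuc(\theta\otimes1_\Z)\le1$. In the quasidiagonal case, (D3) and (D1) give $\dr(\theta\otimes1_\Z)\le1$. As $\Z$ is strongly self-absorbing, some isomorphism $B\otimes\Z\to B$ carries $\theta\otimes1_\Z$ to a map approximately unitarily equivalent to $\theta$. The bounds therefore pass to $\theta$.
\end{proof}

Recall that $\theta$ is $\Oi$-stable if $\Oi$ embeds unitally in $(B_\seq\cap\theta(A)')/\operatorname{Ann}\theta(A)$ \cite{G}.

\begin{proof}[Proof of Theorem~\ref{A}]
The implication (ii)$\Rightarrow$(i) is trivial. For (i)$\Rightarrow$(iii), apply Proposition~\ref{necqd} to the trace $\tau_{\ker\pi}$ and use Lemma~\ref{basic}(b). It remains to prove the upper bounds.

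Let $B_0$ be the hereditary subalgebra of $B$ generated by $\theta(A)$. The corestriction $A\to B_0$ is nuclear. Non-zero positive elements of $\theta(A)$ are properly infinite \cite[Lemma~4.4]{BGSW}. So for $\tau\in\QT(B_0)$, the trace $\tau\theta$ takes only the values $0$ and $\infty$, and equals $\tau_{\theta^{-1}(J)}$ for some ideal $J$ of $B$. It is trivially hyperfinite. Under (iii), $A/\theta^{-1}(J)$ is a subdirect product of quasidiagonal algebras and hence is quasidiagonal, so $\tau\theta$ is faithfully quasidiagonal. Theorem~\ref{core} gives \eqref{half} with $B_0$ in place of $B$.

Lift the generators of $\Oi$ to $s_1,s_2,\ldots\in B_\seq\cap\theta(A)'$. Then $s_i^*s_jb=\delta_{ij}b$ for $b\in B_0$. So $b\otimes e_{ij}\mapsto s_ibs_j^*$ defines a $^*$-homomorphism $\zeta\colon B_0\otimes M_N\to B_\seq$. It sends $\theta(a)\otimes h'$ to $\theta(a)k'$, where $k'\in\Oi$ is the image of $h'$ under $e_{ij}\mapsto s_is_j^*$.

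The spectrum of $k'$ is finite and $\e$-dense in $[0,1]$. Perturbing inside its spectral projections gives $k\in\Oi$ with spectrum $[0,1]$ and $\|k-k'\|\le2\e$. The elements $k$ and $1-k$ are approximately unitarily equivalent \cite{BEMSW}, so $\|k'+uk'u^*-1\|<5\e$ for some unitary $u\in\Oi$. The unitary group of $\Oi$ is connected, so $u$ lifts to a unitary in the unitisation of $B_\seq\cap\theta(A)'$.

Now $(\zeta\otimes\id)\eta$ and its conjugate by this lift give a two-coloured approximation of $\theta\otimes e_{11}\colon A\to B_\seq\otimes\K$. So this map has nuclear dimension at most $1$, and under (iii) it has decomposition rank at most $1$ by (D3). We remove $\K$ by (D1). Neither invariant changes on composing with $B\to B_\seq$ \cite[Proposition~2.5]{TW}, so the same bounds hold for $\theta$.
\end{proof}

\section{Maps of large dimension}\label{S6}

This section proves Theorem~\ref{D}. The following construction combines Higman's linearisation trick \cite{Hi} with the Hahn--Banach theorem.

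\begin{proposition}\label{wild}
Let $A\subseteq E$ be a unital inclusion of separable $C^*$-algebras with $A$ stably finite. There are a separable unital $C^*$-algebra $C$ with a normalised quasitrace, and a ucp map $\beta\colon E\to C$ that is multiplicative on $A$.
\end{proposition}
\begin{proof}
Let $\beta$ be the direct sum of all ucp maps from $E$ to the operators on a separable Hilbert space that are multiplicative on $A$, and let $C=C^*(\beta(E))$. Suppose that $C$ has no normalised quasitrace. By (Q3), the unit of $C\otimes\Q$ is properly infinite, and hence so is the unit of some $M_k(C)$. So there is a left invertible $k\times(k+1)$ matrix over $C$. After a perturbation, its entries are polynomials in elements of $\beta(E)$.

Left invertibility survives adding a diagonal entry $1$ and performing elementary row and column operations. These turn
\[
\begin{pmatrix}f+xy&0\\0&1\end{pmatrix}\quad\text{into}\quad\begin{pmatrix}f&x\\-y&1\end{pmatrix}.
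\]
Repeating this removes all products from the entries. So $\beta(q)$ is left invertible for some $m$ and some $q\in M_{m,m+1}(E)$.

Consider the real subspace $\{c^*q+q^*c:c\in M_{m,m+1}(A)\}$ of $M_{m+1}(E)_{\mathrm{sa}}$. It contains no invertible positive element. Otherwise the corresponding $c$ would be bounded below, giving $1_{m+1}\precsim1_m$ over $A$. So some state of $M_{m+1}(E)$ vanishes on this subspace. Replacing $c$ by $ic$ shows that it vanishes on every $c^*q$. The GNS construction gives a unital representation $\pi\colon E\to B(H)$ and a unit vector $\xi\in H^{m+1}$ with
\[
\langle\pi(q)\xi,\pi(c)\xi\rangle=0,\qquad c\in M_{m,m+1}(A).
\]
Let $H_0$ be the closed span of the spaces $\pi(A)\xi_j$, and let $\beta_0$ be the compression of $\pi$ to $H_0$. Then $\beta_0$ is ucp and multiplicative on $A$, so it factors through a representation of $C$. The vectors $\pi(c)\xi$ are dense in $H_0^m$, so $\beta_0(q)\xi=0$. This contradicts left invertibility of $\beta(q)$.
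\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(a) Apply Proposition~\ref{wild} to $A=C^*_r(\mathbb F_2)$ inside the nuclear algebra $E=C(\partial\mathbb F_2)\rtimes_r\mathbb F_2$. By \cite{BH}, $C$ maps unitally to a finite $AW^*$-algebra. Dividing by a maximal ideal, it maps to a finite $AW^*$-factor, which is simple and has a normalised quasitrace. Enlarge the image of $C$ to a separable simple subalgebra $C_1$, and put $B_0=C_1\otimes\Q$. This algebra is simple and $\Z$-stable. It has a normalised quasitrace $\tau$, and so is stably finite.

The resulting embedding $\theta\colon A\to B_0$ is nuclear, since it extends to a ucp map on $E$. The trace $\tau\theta$ is the unique tracial state of $A$, and its von Neumann algebra $L(\mathbb F_2)$ is not injective. By Proposition~\ref{nechyp}, $\dimnuc\theta=\infty$.

(b) By Lemma~\ref{basic}(c), $B_0$ has no tracial state. By \cite[Lemma~2.1]{H} there is a finite family $(b_i)$ in $B_0$ with $\sum b_i^*b_i=1$ and $\|\sum b_ib_i^*\|<1$. Taking products makes the latter norm as small as we like. Fix an integer $R>2^n(n+1)$, and put $z_1=e_{11}$ and $z_2=1$ in $M_R(B_0)$. We obtain finite families $(u_i)$ and $(w_j)$ in $M_R(B_0)z_1$ with
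\[
\sum u_i^*u_i=z_1,\quad\sum u_iu_i^*\le\tfrac12z_2,\quad\sum w_jw_j^*=z_2,\quad\sum w_j^*w_j\le\tfrac12z_1.
\]
The map $(c,d)\mapsto(z_1-\sum w_j^*dw_j,\ z_2-\sum u_icu_i^*)$ is a strict contraction on the set of pairs with $0\le c\le z_1$ and $0\le d\le z_2$. Let $(c,d)$ be its fixed point, and list the elements $u_ic^{1/2}$ and $d^{1/2}w_j$ as $x_1,\dots,x_m$. Then
\[
\sum x_i^*x_i=z_1,\qquad\sum x_ix_i^*=z_2.
\]

Let $U$ be the bilateral shift on $\ell^2(\mathbb Z)$, let $P_1$ be the projection onto $\ell^2(\mathbb Z_{\ge0})$, and let $P_2=1-P_1$. Put $T=P_1UP_1+P_2UP_2$, and now let $A=C^*(1,T)$. This is a type I algebra which commutes with $P_1$ and is contained in $G=C^*(U)+\K$. By the Weyl--von Neumann--Berg theorem, $G$ is an inductive limit of algebras $M_k\oplus C(\mathbb T)$, so $\dr G\le1$. Let $B=C^*(G,P_1)\otimes M_R(B_0)$, and define
\[
\theta(a)=aP_1\otimes z_1+aP_2\otimes z_2,\qquad a\in A.
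\]
The elements $y_i=P_1\otimes|x_i|+P_2\otimes x_i^*$ satisfy $y_iy_i^*=1\otimes x_i^*x_i$. So the maps $g\mapsto y_i^*(g\otimes1)y_i$ are cpc order zero on $G$, and their sum restricts to $\theta$ on $A$. Composing them with approximations of $G$ and using (D3) gives $\dr\theta\le2m-1$.

For the lower bound, consider the rank one projections $p_1=1-TT^*\le P_1$ and $p_2=1-T^*T\le P_2$. An ultraproduct of finite dimensional algebras has cancellation of projections. So every faithfully quasidiagonal trace $\sigma'$ on $A$ satisfies $\sigma'(p_1)=\sigma'(p_2)$. On the other hand, $\tau$ defines a quasitrace on the ideal $\K\otimes M_R(B_0)$, and its least extension $\bar\tau$ to $B$ has $\bar\tau\theta(p_1)=1$ and $\bar\tau\theta(p_2)=R$. If $\dr\theta\le n$, then Proposition~\ref{necqd} gives
\[
R\le2^n\sigma'(p_2)=2^n\sigma'(p_1)\le2^n(n+1),
\]
contrary to the choice of $R$.
\end{proof}

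\begin{problem}
Characterise finite decomposition rank for maps into $\Z$-stable $C^*$-algebras with non-linear quasitraces. Does every finite value occur?
\end{problem}

\end{document}
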